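\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
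\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Time reversal of stationary jump diffusions\\ and non-causal generalized Ornstein-Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic differential equations with Lipschitz coefficients, driven by a Brownian motion and a Markov additive process. Under a logarithmic moment condition on the large jumps, we prove that every stationary solution is a semimartingale in reversed time, and we identify the reversed noise. No density, ellipticity or bracket condition is assumed. In particular, the classical time reversal formula holds for every invariant probability measure of every diffusion with Lipschitz coefficients. We then settle the question whether the noise of a non-causal Markov-modulated generalized Ornstein-Uhlenbeck process remains a semimartingale when the starting value is added to the filtration. It does whenever the process in the exponent has a finite mean. This condition is exact: for every jump distribution on the positive integers with infinite mean we construct a counterexample, in which a single exponential functional determines the whole path of a L\'evy process of infinite variation.
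\end{abstract}

2020 {\sl Mathematics subject classification.} 60H10, 60G44, 60G51 (primary), 60J60, 60J76, 37H15 (secondary)

{\sl Keywords:} enlargement of filtration; exponential functional; generalized Ornstein-Uhlenbeck process; invariant measure; Markov additive process; relative entropy; time reversal

\section{Introduction}\label{S1}

A bivariate Markov additive process (MAP) $((\xi,\eta),J)$ and a starting value $V_0$ determine the \emph{Markov-modulated generalized Ornstein-Uhlenbeck (MMGOU) process}
\begin{equation}\label{MMGOU}
V_t=e^{-\xi_t}\Big(V_0+\int_{(0,t]}e^{\xi_{s-}}d\eta_s\Big),\quad t\geq 0.
\end{equation}
It is due to Behme and Sideris \cite{BS}, and for constant $J$ it is the generalized Ornstein-Uhlenbeck (GOU) process of \cite{dHK,LM}. In the \emph{causal} case, where $V_0$ is conditionally independent of the driving MAP given $J_0$, it solves
\begin{equation}\label{GOUSDE}
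dV_t=V_{t-}dU_t+dL_t,\qquad\text{where }\mathcal{E}(U)=e^{-\xi}\text{ and }L=\eta+[U,\eta].
\end{equation}
When $\xi$ drifts to $-\infty$, stationarity requires the \emph{non-causal} choice
\begin{equation}\label{V0}
V_0=-\int_{(0,\infty)}e^{\xi_{s-}}d\eta_s .
\end{equation}
Then $V_0$ has to be added to the filtration, and \eqref{GOUSDE} can be read as an It\^o equation only if $(U,L)$ stays a semimartingale. This is known when the law of $V_0$ is a Dirac measure or absolutely continuous, see Behme, Lindner and Maller \cite[Thm.~5.1]{BLM} and \cite[Sec.~3.3]{BS}. Both papers leave the general case open. Absolute continuity can fail, and deciding when it holds contains the problem of Bernoulli convolutions, cf.\ \cite{LS}.

A non-causal process is a causal one run backwards. The question therefore belongs to a much older problem, see e.g.\ \cite{Nelson}: to describe a stationary Markov process in reversed time. Semimartingales need not remain semimartingales under time reversal \cite{Walsh}, and the positive results rest on regularity of the marginal laws. For diffusions with Lipschitz coefficients, Haussmann and Pardoux \cite{HP} assume that the marginals have sufficiently regular densities. Millet, Nualart and Sanz \cite{MNS} assume densities $p_t$ and show that the reversed process is a diffusion exactly when $\dv(\sigma\sigma^\top p_t)$ is locally integrable, $\sigma$ being the diffusion coefficient. F\"ollmer \cite{Foellmer} and Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL} require finite entropy with respect to a regular reference diffusion. For processes with jumps we refer to Jacod and Protter \cite{JP} and Conforti and L\'eonard \cite{CL}. However, if the noise is degenerate or its L\'evy measure is singular, an invariant measure may have no density at all. We know of no general time reversal theorem for this situation.

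Our main result is that in equilibrium no such regularity has to be assumed. In Section \ref{S2} we show that the present value of a stationary solution carries only finitely much information about the noise of the last $t$ units of time, and that this amount is at most proportional to $t$. In Section \ref{S3} we deduce that every invariant probability measure has a square integrable logarithmic derivative along the diffusion vector fields, and that its images under the jump maps are absolutely continuous with respect to it. This yields the semimartingale property of the reversed process, together with the reversed drift and jump rates (Theorem \ref{thm-main}). For diffusions with globally Lipschitz coefficients, stationarity is the only hypothesis (Corollary \ref{cor-diffusion}).

In Section \ref{S4} we return to the question of \cite{BLM,BS}. If $\EE|\xi_1|<\infty$, then \emph{all} semimartingales survive the enlargement by $V_0$, whatever the law of $V_0$ may be, and also for countably infinite state spaces (Theorem \ref{thm-noncausal}). Without a first moment the answer is negative, and no weaker moment condition suffices (Theorem \ref{thm-counter}). The same construction shows that stationarity cannot be omitted from our main result.

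The information studied in Section \ref{S2} is a version of the entropy of Furstenberg \cite{Furstenberg}. The principle that it is bounded by the rate of contraction is due to Ledrappier \cite{Ledrappier} for random matrices, and was developed for smooth systems on compact manifolds in \cite{Baxendale,Crauel,AV}. A Fisher information form for diffusions with smooth densities is given in \cite{BBP}. The link between information and enlargement of filtrations is also well established, see \cite{ADI}. We prove the bound on $\RR^d$, for coefficients that need not be differentiable and jumps that need not be invertible, and without any entropy assumption on the invariant measure. We then use it in place of a density.

\section{The information carried by a stationary solution}\label{S2}

After fixing the model in Section \ref{S2a}, we prove an entropy inequality in discrete time in Section \ref{S2b}. It is applied to stochastic differential equations in Section \ref{S2c}.

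\subsection{Preliminaries on Markov additive noise and relative entropy}\label{S2a}

Let $S$ be at most countable, and let $J$ be an irreducible, non-explosive and positive recurrent Markov chain on $S$ with intensities $q_{ij}$. It is always started in its stationary distribution $\pi$. The case $|S|=1$ is allowed. In a MAP $(Z,J)$ the additive component $Z$ starts at $0$ and evolves as a L\'evy process with L\'evy measure $\nu_j$ while $J=j$. It makes an independent jump with distribution $F^{ij}$ when $J$ moves from $i$ to $j$.

To a jump of $(Z,J)$ at time $s$ we attach the \emph{mark} $a_s=(J_{s-},J_s,\Delta Z_s)$. While $J=i$, marks $(i,j,dz)$ occur at rate $\Pi_{ij}(dz)$, where $\Pi_{ii}=\nu_i$ and $\Pi_{ij}=q_{ij}F^{ij}$ for $i\neq j$. Their mean intensity is thus
$$\lambda(\{(i,j)\}\times dz):=\pi_i\Pi_{ij}(dz).$$

We study the equation
\begin{equation}\label{SDE}
dX_t=b(X_t,J_t)dt+\sigma(X_t,J_t)dW_t+c(X_{t-},J_{t-})dZ_t
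\end{equation}
in $\RR^d$. Here $(Z,J)$ is a finite-dimensional MAP without Gaussian part, and $W$ is an independent finite-dimensional standard Brownian motion. We assume throughout that $b$ and $\sigma$ are locally Lipschitz in $x$. We also assume that $c$ is Lipschitz in $x$ for the operator norm, with a constant $\ell_c\geq1$ not depending on $j$. The columns of $\sigma$ and $c$ are denoted by $\sigma_k$ and $c_k$. Equation \eqref{GOUSDE} takes the form \eqref{SDE} once the Gaussian part of $(U,L)$ is split off.

A jump with mark $a=(i,j,z)$ moves the solution by the map
$$\phi_a(x):=x+c(x,i)z .$$
We call it \emph{large} if $i\neq j$ or $|z|>1/(2\ell_c)$, and \emph{small} otherwise. We write $Z^0$ for $Z$ with its large jumps removed.

\begin{defin}
A \emph{stationary solution} of \eqref{SDE} is a non-exploding solution such that $X_0$ is conditionally independent of $(W,Z,J)$ given $J_0$, and such that the law $\mu$ of $\bX_t:=(X_t,J_t)$ does not depend on $t$. We write $\mu(dx\times\{j\})=\pi_j\mu_j(dx)$.
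\end{defin}

For probability measures $P,Q$ on a Polish space, the relative entropy is $\Ent(P|Q)=\int\log(dP/dQ)dP$ if $P\ll Q$, and $+\infty$ otherwise. By \cite[Lemma 1.4.3]{DE}, after optimizing over an additive constant,
\begin{equation}\label{DV}
\Ent(P|Q)=\sup_f\Big\{\int f\,dP-\int e^f dQ+1\Big\}.
\end{equation}
The supremum may be taken over bounded measurable or over bounded continuous functions.

Let $\omega$ be a random element of a Polish space and $M$ an $S$-valued function of $\omega$. Let $X$ be a random vector with conditional law $\mu_j$ given $M=j$. The conditional mutual information is
$$\bI(\omega;X|M):=\Ent\big(\PP_{(\omega,X)}\,\big|\,\PP_\omega(dw)\mu_{M(w)}(dx)\big).$$
If it is finite, then $\PP(X\in\cdot\,|\omega)\ll\mu_M$ a.s. The noise on $[s,t]$ is the element $\omega_{s,t}:=(W_{s+u}-W_s,Z_{s+u}-Z_s,J_{s+u})_{0\leq u\leq t-s}$ of the Skorokhod space. For a stationary solution we put
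\begin{equation}\label{It}
I_t:=\bI(\omega_{0,t};X_t|J_t).
\end{equation}
Since $I_t=\bI(\omega_{T-t,T};X_T|J_T)$ for $T\geq t$, this is nondecreasing in $t$. Finally, $B(x,r)$ denotes a closed ball, $\nabla$ a gradient or Jacobian matrix, and $x^\pm=\max\{\pm x,0\}$.

\subsection{An entropy inequality for Markov-modulated random recurrences}\label{S2b}

Fix $n\in\NN$. Consider random elements $\omega_1,\dots,\omega_n$ of a Polish space, random states $M_0,\dots,M_n\in S$ and random vectors $X_0,\dots,X_n\in\RR^d$ with the following properties.
\begin{enumerate}[leftmargin=1.2cm]
\item[(R1)] $(M_{k-1},M_k)$ is a measurable function of $\omega_k$, the same for all $k$.
\item[(R2)] Given $M_{k-1}$, the element $\omega_k$ is independent of $(X_0,\omega_1,\dots,\omega_{k-1})$.
\item[(R3)] The pairs $(\omega_k,X_k)$, $1\leq k\leq n$, are identically distributed, and $\PP(X_k\in dx,M_k=j)=\pi_j\mu_j(dx)$ for $0\leq k\leq n$.
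\end{enumerate}
We compare $(X_k)$ with a nearby sequence that starts from a density. Call a pair of measurable functions $\Phi(w,y)\in\RR^d$ and $D(w,y)\in[0,\infty)$ \emph{admissible} if, for $\PP_{\omega_1}$-a.e.\ $w$,
\begin{equation}\label{adm}
\int g(\Phi(w,y))D(w,y)\,dy\leq\int g(y)\,dy\quad\text{for all measurable }g\geq0 .
\end{equation}
The basic example is a diffeomorphism together with the modulus of its Jacobian determinant.

Let $\zeta$ be independent of everything else, with probability density $p(x)=c_d(1+|x|)^{-d-1}$. Given admissible pairs $(\Phi^\eps,D^\eps)$, $0<\eps<1$, set $Y_0=X_0+\eps\zeta$, $Y_k=\Phi^\eps(\omega_k,Y_{k-1})$, and
\begin{equation}\label{Lambda}
\Lambda_\eps:=(d+1)\log(1+|\zeta|)+(d+1)\log\Big(1+\frac{|Y_n-X_n|}{\eps}\Big)-\sum_{k=1}^n\log D^\eps(\omega_k,Y_{k-1}).
\end{equation}

\begin{lem}\label{lem-key}
Assume (R1)--(R3), and that $Y_k\to X_k$ in probability as $\eps\to0$ for every $k$. Put $I=\bI(\omega_1;X_1|M_1)$.
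\begin{itemize}
\item[a)] If $\Lambda_\eps\leq\Lambda$ for all $\eps$ and an integrable random variable $\Lambda$, then $nI\leq\EE\Lambda$.
\item[b)] Suppose there are events $G_\eps$ and a finite constant $K$ with
$$\EE[\Lambda_\eps^+;G_\eps]+\PP(G_\eps^c)\log(1/\eps)\leq K\quad\text{for all }\eps.$$
Then $nI\leq1+(d+2)K$.
\end{itemize}
\end{lem}

\begin{proof}
Call $f(w,y)$ \emph{normalized} if it is bounded, measurable, continuous in $y$, and satisfies $\EE[e^{f(\omega_1,y)}|M_1=j]=1$ for all $y,j$. Any bounded continuous function can be normalized by subtracting the logarithm of this conditional expectation. Since $\log u\leq u-1$, formula \eqref{DV} gives
\begin{equation}\label{supnorm}
I\leq\sup\{\EE f(\omega_1,X_1): f\text{ normalized}\}.
\end{equation}

Let $\rho_j=\rho_j^\eps$ be the convolution of $\mu_j$ with the density $c_d\,\eps(\eps+|x|)^{-d-1}$ of $\eps\zeta$. The form of this kernel yields
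\begin{equation}\label{rho}
\eps\,(p*\mu_j)\leq\rho_j\leq c_d\,\eps^{-d},\qquad
\Big|\log\frac{\rho_j(x)}{\rho_j(y)}\Big|\leq(d+1)\log\Big(1+\frac{|x-y|}{\eps}\Big).
\end{equation}
(A similar control of a smoothed log-density is used for Gaussian kernels in \cite{PW}.) Fix a normalized $f$. We claim that for $0\leq k\leq n$ and measurable $g\geq0$,
\begin{equation}\label{induction}
\EE\Big[\frac{g(Y_k,M_k)}{\rho_{M_0}(Y_0)}\prod_{l=1}^k e^{f(\omega_l,Y_l)}D^\eps(\omega_l,Y_{l-1})\Big]\leq\sum_{j\in S}\pi_j\int g(y,j)\,dy .
\end{equation}
For $k=0$ this is an equality. For $k\geq1$, by (R2), the left side equals the corresponding expression for $k-1$, with $g$ replaced by
$$g'(y,i)=\EE\big[g(\Phi^\eps(\omega_1,y),M_1)\,e^{f(\omega_1,\Phi^\eps(\omega_1,y))}D^\eps(\omega_1,y)\,\big|\,M_0=i\big].$$
By \eqref{adm} and the normalization,
$$\sum_i\pi_i\int g'(y,i)\,dy\leq\EE\int g(y,M_1)e^{f(\omega_1,y)}dy=\sum_j\pi_j\int g(y,j)\,dy.$$
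So \eqref{induction} follows by induction.

Take $k=n$ and $g(y,j)=\rho_j(y)$, and put $\Delta:=\log\rho_{M_0}(X_0)-\log\rho_{M_n}(X_n)$. By \eqref{rho} and \eqref{Lambda},
\begin{equation}\label{expineq}
\EE\exp\Big(\sum_{k=1}^nf(\omega_k,Y_k)-\Delta-\Lambda_\eps\Big)\leq1 .
\end{equation}
The choice $f=0$ shows that $\EE(\Delta+\Lambda_\eps)^-\leq1$.

The two terms of $\Delta$ have the same law, but they need not be integrable. Let $\Delta_A$ be obtained from $\Delta$ by replacing each term by its maximum with $-A$. Then $\Delta_A$ is bounded and centred, and $\Delta_A^\pm$ increases to $\Delta^\pm$ as $A\to\infty$.

a) Here $\Delta^-\leq(\Delta+\Lambda_\eps)^-+\Lambda^+$ is integrable. Letting $A\to\infty$ in $\EE\Delta_A^+=\EE\Delta_A^-$ shows that $\Delta$ is integrable and centred. From \eqref{expineq} and $e^u\geq1+u$ we get $\sum_k\EE f(\omega_k,Y_k)\leq\EE\Lambda$. Let $\eps\to0$ and use (R3) and \eqref{supnorm}.

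b) Take $A=2\log(1/\eps)$. By \eqref{rho}, $|\Delta_A|\leq(d+2)\log(1/\eps)+|\log c_d|$. Splitting according to $G_\eps$ gives
$$\EE\Delta_A^+=\EE\Delta_A^-\leq1+\EE[\Lambda_\eps^+;G_\eps]+\big((d+2)\log(1/\eps)+|\log c_d|\big)\PP(G_\eps^c).$$
The lower bound in \eqref{rho} shows that $G'_\eps:=G_\eps\cap\{\Delta_A=\Delta\}$ has probability tending to one. Restrict \eqref{expineq} to $G_\eps'$ and use $e^u\geq1+u$ again. This yields
$$\sum_{k=1}^n\EE[f(\omega_k,Y_k);G'_\eps]\leq1-\PP(G_\eps')+\EE\Delta_A^++\EE[\Lambda_\eps^+;G_\eps]\leq1+(d+2)K+o(1).$$
We conclude as in a).
\end{proof}

\subsection{From random recurrences to stochastic differential equations}\label{S2c}

For a stationary solution of \eqref{SDE} and $t>0$, the variables $\omega_k=\omega_{(k-1)t,kt}$, $M_k=J_{kt}$ and $X_{kt}$ satisfy (R1)--(R3), and $I=I_t$. We begin with the affine case, where the flow itself is admissible.

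\begin{Prop}\label{prop-GOU}
Assume $\EE|\xi_1|<\infty$ and put $\kappa_\xi=\EE\xi_1$. Then every causal stationary MMGOU process satisfies $I_t\leq|\kappa_\xi|t$ for all $t>0$.
\end{Prop}

\begin{proof}
Let $t$ be rational and choose $n$ with $T=nt\in\NN$. For all $\eps$, let $\Phi^\eps$ be the affine map $V_0\mapsto V_t$ in \eqref{MMGOU} and let $D^\eps=e^{-\xi_t}$. Then $Y_k-V_{kt}=\eps e^{-\xi_{kt}}\zeta$, and
$$\Lambda_\eps=2\log(1+|\zeta|)+2\log(1+e^{-\xi_T}|\zeta|)+\xi_T\leq4\log(1+|\zeta|)+|\xi_T| .$$
Lemma \ref{lem-key} a) gives $nI_t\leq4\,\EE\log(1+|\zeta|)+\EE|\xi_T|$. The increments of $\xi$ over unit intervals are stationary and ergodic, so $\EE|\xi_T|/T\to|\kappa_\xi|$. Letting $n\to\infty$ proves the claim for rational $t$, and monotonicity extends it to all $t$.
\end{proof}

For the Gaussian Ornstein-Uhlenbeck process the bound is attained.

We turn to general equations. Let $\ell_b(x)$ and $\ell_\sigma(x)$ be the maxima over $j$ of the Lipschitz constants of $b(\cdot,j)$ and $\sigma(\cdot,j)$ on $B(x,2)$. We use two conditions.
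\begin{enumerate}[leftmargin=1.2cm]
\item[(A1)] $\int(\ell_b+\ell_\sigma^2)\,d\mu<\infty$.
\item[(A2)] There is a measurable $m(a)\geq1$ such that Lebesgue-almost every point has at most $m(a)$ preimages under $\phi_a$, and
$$\esssup_{y\in\RR^d}\int_{\{a\text{ large}\}}\Big(\log^+\Lip(\phi_a)+\log m(a)+\log^-|\det\nabla\phi_a(y)|\Big)\lambda(da)<\infty .$$
\end{enumerate}
The essential supremum refers to Lebesgue measure.

\begin{theorem}\label{thm-info}
Let $S$ be finite and let $X$ be a stationary solution of \eqref{SDE} such that (A1) and (A2) hold. Then there is $h<\infty$ with $I_t\leq ht$ for all $t>0$.
\end{theorem}

\begin{proof}
Fix $t$ and $n$, and put $T=nt$. Constants $C$ will not depend on $t$, $n$ or $\eps$. We construct an approximating flow, and then estimate the two non-trivial terms in \eqref{Lambda}.

\emph{Step 1: The approximating flow.} Choose $R$ with $\PP(\sup_{s\leq T}|X_s|>R)\leq\eps$. Multiply $b$ and $\sigma$ by a smooth, compactly supported function equal to one on $B(0,R+2)$. Convolve these two products and $c$ with a mollifier of radius at most one. Choose the radius so small that the resulting $b^\eps,\sigma^\eps,c^\eps$ differ from $b,\sigma,c$ by at most $\eps$ on $B(0,R+1)$.

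Let $(Y_s)_{s\leq T}$ start at $X_0+\eps\zeta$, move by $\phi_{a_s}$ at a large jump, and otherwise solve
\begin{equation}\label{smoothSDE}
dY_s=b^\eps(Y_s,J_s)ds+\sigma^\eps(Y_s,J_s)dW_s+c^\eps(Y_{s-},J_{s-})dZ^0_s .
\end{equation}
The coefficients of \eqref{smoothSDE} have bounded derivatives of all positive orders. Its jump maps differ from the identity by maps with Lipschitz constant at most $1/2$, so they are diffeomorphisms. Hence \eqref{smoothSDE} generates a flow of diffeomorphisms, see \cite{FK} or \cite[Sec.~V.10]{Protter}.

Consequently the solution map $\Phi^\eps(\omega_{0,t},\cdot)$ over $[0,t]$ is a finite composition of diffeomorphisms and of maps $\phi_a$. Give each diffeomorphism the modulus of its Jacobian determinant as a weight. Give $\phi_a$ the weight $|\det\nabla\phi_a|/m(a)$, taken to be zero where $c$ is not differentiable. By the area formula, every factor satisfies \eqref{adm}. Thus $(\Phi^\eps,D^\eps)$ is admissible, where $D^\eps$ is the product of the weights along the trajectory. The sequence of Lemma \ref{lem-key} is $(Y_{kt})_{k\leq n}$.

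By (A2) and Fubini's theorem, $\det\nabla\phi_a\neq0$ a.e.\ for $\lambda$-a.e.\ large $a$. So every factor preserves absolute continuity, and the law of $Y_s$ is absolutely continuous for each $s$.

\emph{Step 2: The distance between $Y$ and $X$.} Let
$$\tau=\inf\{s\geq0:|Y_s-X_s|>1\text{ or }|X_s|>R\},\qquad G_\eps=\{\tau>T\},\qquad v=(Y-X)/\eps .$$
Up to $\tau$, and apart from large jumps, $dv=H^bds+H^\sigma dW+H^cdZ^0$, where
$$|H^b_s|\leq1+\ell_b(X_{s-})|v_{s-}|,\quad|H^\sigma_s|\leq1+\ell_\sigma(X_{s-})|v_{s-}|,\quad|H_s^c|\leq1+\ell_c|v_{s-}| .$$
The function $u(v)=\frac12\log(1+|v|^2)$ satisfies
$$|\nabla u(v)|^2+|\nabla^2u(v)|\leq\frac{C}{1+|v|^2},\qquad u(v+w)-u(v)-\nabla u(v)\cdot w\leq\frac{|w|^2}{2(1+|v|^2)} .$$
At a large jump, $u(v)$ increases by at most $\log^+\Lip(\phi_{a_s})$. By It\^o's formula, $u(v_{s\wedge\tau})$ is therefore bounded above by the sum of $u(\zeta)$, a martingale, and an increasing process. By stationarity, (A1) and (A2), both the second moment of the martingale and the mean of the increasing process are at most $CT$ at time $T$. Doob's inequality gives
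\begin{equation}\label{twopoint}
\EE\sup_{s\leq T\wedge\tau}u(v_s)\leq C(1+T).
\end{equation}
If $\tau\leq T$ and $\sup_{s\leq T}|X_s|\leq R$, then $u(v_\tau)\geq\log(1/\eps)$. It follows that
\begin{equation}\label{step2}
\EE[\log(1+|v_T|);G_\eps]+\PP(G_\eps^c)\log(1/\eps)\leq C(1+T).
\end{equation}
Together, \eqref{twopoint} and \eqref{step2} also show that $Y_s\to X_s$ in probability for every $s\leq T$.

\emph{Step 3: The Jacobian.} Between large jumps, the Jacobian matrix of the flow solves $d(\nabla Y)=d\Xi\,\nabla Y_-$, where
$$d\Xi=\nabla b^\eps(Y,J)\,ds+\sum_k\nabla\sigma_k^\eps(Y,J)\,dW^k+\sum_k\nabla c_k^\eps(Y_-,J_-)\,dZ^{0,k},\qquad \Xi_0=0.$$
By It\^o's formula, the sum of the terms $\log D^\eps$ in \eqref{Lambda} equals
$$\tr\Xi_T-\frac12\sum_{k,l}[\Xi^{kl},\Xi^{lk}]^c_T+\sum_{s\leq T}\big(\log\det(\mathrm{Id}+\Delta\Xi_s)-\tr\Delta\Xi_s\big)+\sum_{\substack{s\leq T\\ a_s\text{ large}}}\log\frac{|\det\nabla\phi_{a_s}(Y_{s-})|}{m(a_s)} .$$
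Up to $\tau$, the three gradients in $d\Xi$ are bounded by $\ell_b(X_-)$, $\ell_\sigma(X_-)$ and $\ell_c$. Since $|\Delta\Xi_s|\leq\ell_c|\Delta Z_s^0|\leq1/2$, the summands of the third term have modulus at most $C|\Delta Z^0_s|^2$. By (A1), the first three terms, stopped at $\tau$, have absolute mean at most $C(1+T)$.

The negative part of the last term has mean at most $CT$. This follows from the compensation formula and (A2), because the law of $Y_s$ does not charge the Lebesgue null set excluded there.

With \eqref{step2}, the hypothesis of Lemma \ref{lem-key} b) holds for $K=C(1+T)$. Thus $nI_t\leq C(1+nt)$, and we let $n\to\infty$.
\end{proof}

\section{Time reversal of stationary solutions}\label{S3}

Fix $T>0$. Reading $0-$ as $0$, define for $0\leq s\leq T$
$$\bar X_s=X_{(T-s)-},\quad\bar J_s=J_{(T-s)-},\quad\bar W_s=W_{T-s}-W_T,\quad\bar Z_s=Z_{(T-s)-}-Z_T .$$
Let $\HH$ be the augmented natural filtration of these four processes. We write $\phi_a\mu_i$ for the image of $\mu_i$ under $\phi_a$. The main result of the paper is the following.

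\begin{theorem}\label{thm-main}
Let $X$ be a stationary solution of \eqref{SDE}. Assume either that $S$ is finite and (A1) and (A2) hold, or that $X$ is an MMGOU process with $\EE|\xi_1|<\infty$. Let $h<\infty$ be such that $I_t\leq ht$ for all $t$, as provided by Section \ref{S2c}.
\begin{itemize}
\item[a)] There is a vector-valued $\beta\in L^2(\mu)$ with $\frac12\int|\beta|^2d\mu\leq h$ and
\begin{equation}\label{IBP}
\int\sigma(x,j)^\top\nabla g(x)\,\mu_j(dx)=-\int g(x)\beta(x,j)\,\mu_j(dx),\qquad g\in C_c^\infty(\RR^d),\ j\in S .
\end{equation}
The process $\hat W_s:=\bar W_s-\int_0^s\beta(\bar X_u,\bar J_u)du$ is an $\HH$-Brownian motion.
\item[b)] Writing $a=(i,j,z)$, we have
\begin{equation}\label{jumpent}
\int\Ent(\phi_a\mu_i|\mu_j)\,\lambda(da)\leq h .
\end{equation}
In particular $\phi_a\mu_i=r(a,\cdot)\mu_j$ for $\lambda$-a.e.\ $a$ and a measurable function $r$. The jumps which take $\bar J$ from $j$ to $i$ and change $\bar Z$ by $-z$ have the $\HH$-compensator
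$$\one_{\{\bar J_{s-}=j\}}\,r(a,\bar X_{s-})\,\frac{\pi_i}{\pi_j}\,\Pi_{ij}(dz)\,ds .$$
\item[c)] $\bar W$, $\bar Z$ and $\bar X$ are $\HH$-semimartingales on $[0,T]$.
\end{itemize}
\end{theorem}

We comment on the hypotheses and conclusions before giving the proof.

\begin{remarks}
\begin{enumerate}
\item Condition (A1) is automatic for globally Lipschitz coefficients. For polynomial coefficients it only asks for a moment of $\mu$.
\item Condition (A2) is automatic if the jumps enter additively. It also holds if the large jump maps are bi-Lipschitz and the logarithms of their bi-Lipschitz constants are $\lambda$-integrable. Nothing is assumed about the small jumps. By Theorem \ref{thm-counter}, the integrability of $\log^-|\det\nabla\phi_a|$ cannot be dropped even for linear equations.
\item Part b) says that the reversed noise has the jump rates of the dual MAP, multiplied by $r$. Part a) is a counterpart, for arbitrary degeneracy, of the estimate of Bogachev and R\"ockner \cite{BR} for the logarithmic derivative of an invariant measure.
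\item Part c) remains true for every initial law that is absolutely continuous with respect to $\mu$, since absolutely continuous changes of measure preserve semimartingales. For general initial laws it fails, see Remark \ref{rem-point}.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(P_t)$ be the transition semigroup of the strong Markov process $\bX$. It is strongly continuous on $L^2(\mu)$, because $\bX$ is stationary and right-continuous.

We will use the following criterion. Let $\Gamma$ be an integrable c\`adl\`ag additive functional of $\bX$ and the noise, such that
\begin{equation}\label{criterion}
\EE[\Gamma_t|\bX_t]=0\quad\text{for all }t>0 .
\end{equation}
Then $(\Gamma_T-\Gamma_{(T-s)-})_{s\leq T}$ is an $\HH$-martingale. Indeed, given $\bX_v$, the evolution of $\bX$ and of the noise after time $v$ is independent of the past. Conditionally on that evolution, $\Gamma_v-\Gamma_u$ with $u\leq v$ therefore has mean $\EE[\Gamma_v-\Gamma_u|\bX_v]$. This vanishes by stationarity and \eqref{criterion}. Fixed times are a.s.\ not jump times, and a right-continuous martingale remains one when its filtration is augmented.

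a) Define $\beta_t\in L^2(\mu)$ by $\beta_t(\bX_t)=-\EE[W_t|\bX_t]/t$. Given $J_t$, the vector $W_t$ has law $N(0,t\,\mathrm{Id})$. Any law with mean $x$ has relative entropy at least $|x|^2/(2t)$ with respect to this one. Hence
$$\frac t2\int|\beta_t|^2d\mu\leq\EE\,\Ent\big(\PP(W_t\in\cdot\,|\bX_t)\,\big|\,N(0,t\,\mathrm{Id})\big)\leq I_t\leq ht .$$
Next we identify the limit of $\beta_t$. Let $g\in C_c^\infty(\RR^d)$ and $j\in S$. By It\^o's formula,
$$g(X_t)\one_{\{J_t=j\}}=g(X_0)\one_{\{J_0=j\}}+\int_0^t\one_{\{J_s=j\}}\nabla g(X_s)^\top\sigma(X_s,j)\,dW_s+N_t+A_t .$$
Here $N$ is the compensated contribution of the small jumps in state $j$. A small jump contributes only if it starts in a fixed compact set, so $N$ is a square integrable martingale orthogonal to $W$. Further $|A_t|\leq C(t+K_t)$, where $K_t$ counts the large jumps starting or ending in state $j$. This count is independent of $W$ and has mean $O(t)$. Multiplying by $W_t$ and taking expectations, we obtain
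$$-t\pi_j\int g\,\beta_t(\cdot,j)\,d\mu_j=t\pi_j\int\sigma(\cdot,j)^\top\nabla g\,d\mu_j+O(t^{3/2}).$$
Thus the bounded family $(\beta_t)$ converges weakly in $L^2(\mu)$ as $t\to0$. Its limit $\beta$ satisfies \eqref{IBP} and $\frac12\int|\beta|^2d\mu\leq h$.

Now let $g\in L^2(\mu)$ and $\delta=t/n$. Split $W_t$ into $n$ increments and use the Markov property. As $n\to\infty$,
$$\EE[g(\bX_t)W_t]=-\int\Big(\delta\sum_{k=1}^nP_{t-k\delta}g\Big)\beta_\delta\,d\mu\ \longrightarrow\ -\int\Big(\int_0^tP_{t-s}g\,ds\Big)\beta\,d\mu,$$
since the Riemann sums converge in norm. The limit equals $-\EE[g(\bX_t)\int_0^t\beta(\bX_s)ds]$. So $W_t+\int_0^t\beta(\bX_s)ds$ satisfies \eqref{criterion}, and $\hat W$ is a continuous $\HH$-martingale. By L\'evy's characterization it is a Brownian motion.

b) Let $E$ be a set of marks with $\lambda(E)<\infty$. Let $\psi(a,y)$ be bounded, measurable and continuous in $y$, with $\int e^{\psi(a,\cdot)}d\mu_j=1$ for all $a=(i,j,z)$. Put $f(\omega_{0,t},y)=\psi(a,y)$ if exactly one jump in $(0,t]$ has its mark in $E$, this mark is $a=(i,j,z)$, and $J_t=j$. Otherwise put $f=0$. By \eqref{DV}, $\EE f(\omega_{0,t},X_t)\leq ht$. Therefore
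$$\EE\sum_{k=1}^nf\big(\omega_{(k-1)/n,k/n},X_{k/n}\big)\leq h .$$
As $n\to\infty$, the sum converges a.s.\ to $\sum_{s\leq1}\one_E(a_s)\psi(a_s,X_s)$. It is dominated by a multiple of the number of marks in $E$, which is integrable. The compensation formula now gives
$$\int_E\int\psi(a,y)\,(\phi_a\mu_i)(dy)\,\lambda(da)\leq h .$$
Any bounded continuous function of $(a,y)$ can be turned into such a $\psi$ by subtracting a function of $a$. As in \eqref{supnorm}, the supremum over $\psi$ bounds $\int_E\Ent(\phi_a\mu_i|\mu_j)\lambda(da)$. Exhausting the space of marks by such sets $E$ proves \eqref{jumpent}.

Let $\theta$ be a bounded function of the mark, vanishing outside a set of finite $\lambda$-measure. Define
$$\mathcal K\theta(y,j)=\sum_{i\in S}\frac{\pi_i}{\pi_j}\int\theta(i,j,z)\,r((i,j,z),y)\,\Pi_{ij}(dz).$$
For bounded measurable $g$, the strong Markov property and the compensation formula yield
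\begin{align*}
\EE\Big[g(\bX_t)\sum_{s\leq t}\theta(a_s)\Big]
&=\int_0^t\!\!\int\theta(a)\int P_{t-s}g(y,j)\,r(a,y)\,\mu_j(dy)\,\lambda(da)\,ds\\
&=\EE\Big[g(\bX_t)\int_0^t\mathcal K\theta(\bX_s)\,ds\Big].
\end{align*}
Hence $\Gamma^\theta_t:=\sum_{s\leq t}\theta(a_s)-\int_0^t\mathcal K\theta(\bX_s)ds$ satisfies \eqref{criterion}. This identifies the compensator.

c) For $\bar W$ the claim follows from a). To treat $\bar Z$, let $Z^{(j)}$ be the compensated sum of the small jumps of $Z$ in state $j$. Write $a=(j,j,z)$, and let the following integrals in $z$ run over $|z|\leq1/(2\ell_c)$. By Pinsker's inequality, the Cauchy-Schwarz inequality and \eqref{jumpent},
$$\int\!\!\int|z|\,|r(a,y)-1|\,\mu_j(dy)\,\nu_j(dz)\leq\Big(\int|z|^2\nu_j(dz)\Big)^{1/2}\Big(2\int\Ent(\phi_a\mu_j|\mu_j)\,\nu_j(dz)\Big)^{1/2}<\infty .$$
Let $\theta_n(a)=z$ for small marks $a=(j,j,z)$ with $|z|>1/n$, and $\theta_n=0$ otherwise. Then $\Gamma_t^{\theta_n}$ converges in $L^1$ to
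$$Z^{(j)}_t-\int_0^t\one_{\{J_s=j\}}\int z\,\big(r(a,X_s)-1\big)\,\nu_j(dz)\,ds .$$
This functional therefore satisfies \eqref{criterion}, and the reversal of $Z^{(j)}$ is an $\HH$-semimartingale. The process $\bar Z$ is the sum over $j$ of these reversals and of an adapted process of finite variation. Until $\bar J$ leaves a given finite set, only finitely many terms contribute. As $\bar J$ visits finitely many states, $\bar Z$ is a semimartingale by localization.

It remains to consider $\bar X$. As in \cite{JP}, we compare forward and backward Riemann sums. Write \eqref{SDE} as $dX=H_-dQ$, where $Q_t=(t,W_t,Z_t)$ and $H=(b,\sigma,c)(X,J)$. Put $\bar Q_s=(-s,\bar W_s,\bar Z_s)$ and $\bar H=(b,\sigma,c)(\bar X,\bar J)$. Since $\bar Q$ is an $\HH$-semimartingale, we may define the adapted c\`adl\`ag process
\begin{equation}\label{defC}
\mathcal C_s:=\bar X_s-\bar X_0-\int_{(0,s]}\bar H_{u-}d\bar Q_u .
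\end{equation}
Let $(t_k)$ be the $n$-th dyadic partition of $[0,T]$. Both stochastic integrals are limits of Riemann sums \cite[Thm.~II.21]{Protter}. So for dyadic $s/T$ we have, in probability,
$$\mathcal C_s=\lim_{n\to\infty}\sum_{t_k\geq T-s}(H_{t_{k+1}}-H_{t_k})(Q_{t_{k+1}}-Q_{t_k}).$$
The sums $\sum_k|H_{t_{k+1}}-H_{t_k}|\,|Q_{t_{k+1}}-Q_{t_k}|$ are bounded in probability. Indeed, $J$ jumps finitely often, the coefficients are locally Lipschitz, and $X$ and $Q$ have finite quadratic variation. Hence the variations of $\mathcal C$ along the dyadic partitions are bounded in probability as well. They increase to the total variation of $\mathcal C$, which is thus finite. By \eqref{defC}, $\bar X$ is a semimartingale.
\end{proof}

For diffusions we obtain the formula of \cite{HP,MNS} with no assumption on the invariant measure. The divergence of a matrix-valued measure is taken row by row, in the sense of distributions.

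\begin{cor}\label{cor-diffusion}
Let $X$ be a stationary solution of $dX_t=b(X_t)dt+\sigma(X_t)dW_t$ with marginal law $\mu$. Suppose that $b$ and $\sigma$ are globally Lipschitz or, more generally, that (A1) holds. Then $\dv(\sigma\sigma^\top\mu)=\gamma\mu$ for some $\gamma\in L^2_{loc}(\mu)$, and
$$d\bar X_s=\big(\gamma(\bar X_s)-b(\bar X_s)\big)ds+\sigma(\bar X_s)d\hat W_s .$$
\end{cor}

\begin{proof}
Let $\sigma^n$ be mollifications converging to $\sigma$, and put $\vartheta^n=\sum_k(\nabla\sigma_k^n)\sigma_k$. The $\vartheta^n$ are locally bounded, uniformly in $n$. By weak compactness and Mazur's lemma we may replace the $\sigma^n$ by convex combinations, so that $\sigma^n\to\sigma$ locally uniformly and $\vartheta^n\to\vartheta$ in $L^2_{loc}(\mu)$.

Apply the $k$-th coordinate of \eqref{IBP} to $g\sigma^n_{ik}$, sum over $k$, and let $n\to\infty$. This gives $\dv(\sigma\sigma^\top\mu)=(\vartheta+\sigma\beta)\mu$.

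For the smooth function $\sigma^n$, It\^o's formula computes the covariation of $\sigma^n(X)$ with $W$. Comparing Riemann sums as above, we get
$$-\int_{T-s}^T\sigma^n(X_u)dW_u=\int_0^s\sigma^n(\bar X_u)d\bar W_u+\int_0^s\vartheta^n(\bar X_u)du .$$
Let $n\to\infty$ and insert $d\bar W=d\hat W+\beta(\bar X)du$. The claim follows with $\gamma=\vartheta+\sigma\beta$.
\end{proof}

\section{The non-causal Markov-modulated GOU process}\label{S4}

Let $((\xi,\eta),J)$ be a bivariate MAP with augmented natural filtration $\FF=(\mathcal F_t)$. Assume that the integral \eqref{V0} converges in probability, and define $V$ by \eqref{MMGOU} and \eqref{V0}. Let $\GG=(\mathcal G_t)$ be the smallest filtration which satisfies the usual conditions, contains $\FF$, and makes $V_0$ measurable at time zero. In this section $\omega_{s,t}$ stands for $J$ together with the increments of $(\xi,\eta)$ on $[s,t]$.

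\subsection{The enlarged filtration under a first moment}

\begin{theorem}\label{thm-noncausal}
Let $S$ be at most countable and assume $\EE|\xi_1|<\infty$. Then
\begin{equation}\label{noncausalinfo}
\bI(\omega_{0,t};V_0|J_0)\leq|\kappa_\xi|t,\qquad t>0 .
\end{equation}
Every $\FF$-semimartingale is a $\GG$-semimartingale, and $V$ solves \eqref{GOUSDE} with respect to $\GG$.
\end{theorem}

\begin{proof}
We have $V_s=-\int_{(s,\infty)}e^{\xi_{u-}-\xi_s}d\eta_u$, as a limit in probability. So $V_s$ is a.s.\ a fixed measurable function of the noise after time $s$. For $T=nt$ put
$$\omega_k=\omega_{T-kt,\,T-(k-1)t},\qquad M_k=J_{T-kt},\qquad X_k=V_{T-kt}.$$
Conditions (R1) and (R3) hold by stationarity. Condition (R2) holds because the noise before and after a fixed time are independent given the value of $J$ at that time.

The map $V_t\mapsto V_0$ is affine with slope $e^{\xi_t}$, and its coefficients are functions of $\omega_{0,t}$. Using it as $\Phi^\eps$, with $D^\eps=e^{\xi_t}$, we again find $\Lambda_\eps\leq4\log(1+|\zeta|)+|\xi_T|$. Now \eqref{noncausalinfo} follows as in Proposition \ref{prop-GOU}.

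Since $\mathcal F_t$ is contained in the completion of $\sigma(\omega_{0,t+1})$, it follows that $\PP(V_0\in\cdot\,|\mathcal F_t)$ is a.s.\ absolutely continuous with respect to the law of $V_0$, for every $t$. By Jacod's theorem \cite{Jacod}, this property implies that every $\FF$-semimartingale is a $\GG$-semimartingale.

Finally, $V=V_0\,\mathcal E(U)+V'$, where $V'$ is the $\FF$-adapted solution of \eqref{GOUSDE} started at zero. Integrals of left-continuous $\FF$-adapted processes are limits of Riemann sums, so they agree in the two filtrations. As $V_0$ is $\mathcal G_0$-measurable, $V$ solves \eqref{GOUSDE} by linearity.
\end{proof}

\begin{remark}
In the risk model of \cite[Sec.~4]{BS}, $-V_0$ is the total discounted future surplus, whose law enters the formula for the ruin probability. There $|\kappa_\xi|$ is the growth rate of the investment. By \eqref{noncausalinfo}, this growth rate also bounds the information per unit time that disclosure of $V_0$ gives about claims, returns and regimes together.
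\end{remark}

\subsection{Necessity of the first moment}

\begin{theorem}\label{thm-counter}
Let $F$ be any distribution on $\{1,2,\dots\}$ with infinite mean. There are independent L\'evy processes $\xi$ and $\eta$ with the following properties.
\begin{itemize}
\item[a)] $\eta$ is a subordinator with bounded jumps. The process $\xi$ has infinite variation. It is the sum of a compound Poisson process $\xi^0$ with rate one and jump distribution $F$, and an independent L\'evy process with bounded jumps.
\item[b)] $R_0:=\int_{(0,\infty)}e^{-\xi_{s-}}d\eta_s$ has finite mean, and the whole path of $(\xi,\eta)$ is a.s.\ a measurable function of $R_0$.
\item[c)] For the non-causal process driven by $(-\xi,\eta)$, neither $U$ nor $V$ is a $\GG$-semimartingale.
\item[d)] The time reversal of the causal stationary GOU process driven by $(\xi,\eta)$ is not a semimartingale in any filtration.
\end{itemize}
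\end{theorem}

The idea is that jumps of infinite mean leave long ranges of scales on which the exponential functional has almost no randomness. A tiny perturbation of $\xi$ can write a random sample of the path into such a range, and we do this infinitely often. Two lemmas make this precise. Call a real random variable $R$ with law $\varrho$ \emph{thin} if
$$\frac{\log\varrho(B(R,r))}{\log r}\longrightarrow0\quad\text{in probability as }r\to0 .$$

\begin{lem}\label{lem-thin}
Let $\xi^0$ be as in Theorem \ref{thm-counter}. Let $\xi'$ and $\eta$ be compound Poisson processes, possibly zero, with finitely many jump sizes, all of modulus at most one. Suppose that the three processes are independent, and put $\xi=\xi^0+\xi'$. If $R=\int_{(0,\infty)}e^{-\xi_{s-}}d\eta_s$ converges a.s., then $R$ is thin.
\end{lem}

\begin{proof}
Let $\tau_N$ be the first time at which $\xi^0$ exceeds $N\in\NN$. Since $F$ has infinite mean, $\tau_N/N\to0$ a.s. So $(\xi,\eta)$ makes $o(N)$ jumps up to $\tau_N$, and $\xi_{\tau_N}\geq N-o(N)$. By the strong Markov property,
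$$R=\int_{(0,\tau_N]}e^{-\xi_{s-}}d\eta_s+e^{-\xi_{\tau_N}}R',\qquad R'\overset{d}{=}R .$$
Let $q$ be the total number of jump sizes of $\xi'$ and $\eta$, and regard the jumps of $\xi^0$ as one further type. The integral above is determined by the sequence of jump types and by the subset of $\{1,\dots,N\}$ visited by $\xi^0$. Hence, for fixed $\eps>0$ and with probability tending to one, $R$ lies within $e^{-N/2}$ of a deterministic set $\mathcal X_N$ with
$$|\mathcal X_N|\leq(q+2)^{\eps N}\sum_{l\leq\eps N}\binom Nl .$$
Given $\alpha>0$, choose $\eps$ so small that $|\mathcal X_N|e^{-\alpha N}\to0$. Then those balls $B(x,e^{-N/2})$, $x\in\mathcal X_N$, whose mass is at most $e^{-\alpha N}$ have total mass tending to zero. Thus $\varrho(B(R,2e^{-N/2}))>e^{-\alpha N}$ with probability tending to one. As $\alpha$ is arbitrary, $R$ is thin.
\end{proof}

\begin{lem}\label{lem-decode}
Let $R$ be thin. Let $R^\delta$ be random variables such that $(R-R^\delta)/\delta$ converges in probability, as $\delta\to0$, to a finite limit $Y\geq0$. Then for every $\eps\in(0,1)$ there are arbitrarily small $\delta>0$ for which some continuous function $\chi\geq0$ satisfies $\PP(|\chi(R^\delta)-Y|>\eps)<\eps$.
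\end{lem}

\begin{proof}
Choose $\theta\in(0,1/4)$ with $2\sqrt\theta<\eps/2$ and $\PP(Y+1\geq1/(4\sqrt\theta))<\eps/4$. Let
$$E_n=\big\{x:\varrho(B(x,\theta^{n+1}))>\tfrac12\varrho(B(x,\theta^n))\big\}.$$
We have $\varrho(B(x,\theta^N))\leq2^{-\#\{n<N:\,x\notin E_n\}}$. Thinness therefore implies $N^{-1}\sum_{n<N}\PP(R\notin E_n)\to0$. In particular, $\PP(R\notin E_n)<\eps/4$ for arbitrarily large $n$.

If $x,y\in E_n$ and $|x-y|<\theta^n/2$, then $|x-y|\leq2\theta^{n+1}$. Otherwise the balls of radius $\theta^{n+1}$ about $x$ and $y$ would be disjoint and contained in $B(x,\theta^n)\cap B(y,\theta^n)$, so each would have larger mass than the other.

Fix a countable dense subset of $E_n$. Let $\hat x(v)$ be its first point at distance less than $\theta^n/4$ from $v$, and put $\hat x(v)=v$ if there is none. Let $\delta=\theta^{n+1/2}$. For large $n$ as above, with probability greater than $1-3\eps/4$,
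$$R\in E_n,\qquad|(R-R^\delta)/\delta-Y|<\eps/2,\qquad|R-R^\delta|<\theta^n/4 .$$
On this event $|\hat x(R^\delta)-R|\leq2\theta^{n+1}=2\sqrt\theta\,\delta$. Hence $\chi_0(v)=(\hat x(v)-v)^+/\delta$ satisfies $|\chi_0(R^\delta)-Y|<\eps$ there. By Lusin's theorem, some continuous $\chi\geq0$ has $\PP(\chi(R^\delta)\neq\chi_0(R^\delta))<\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
We shall choose positive parameters $\delta_1,\alpha_1,\delta_2,\alpha_2,\dots$, in this order, with sum at most $1/10$ and with $\alpha_k\leq\alpha_{k-1}/k^2$. Put
$$\xi=\xi^0+\sum_{k\geq1}(\delta_kN^k+B^k),\qquad\eta=\sum_{k\geq1}\alpha_k\tilde N^k,\qquad R_t=\int_{(t,\infty)}e^{-\xi_{s-}}d\eta_s .$$
Here $N^k$ and $\tilde N^k$ are Poisson processes of rate one, and $B^k$ is a compound Poisson process of rate $1/\alpha_k$ with symmetric jumps $\pm\alpha_k$. All these processes are independent. Since $B^k_s$ has variance $\alpha_ks$, the series define L\'evy processes. Each $B^k$ contributes one to the first absolute moment of the small jumps in the L\'evy measure of $\xi$. So $\xi$ has infinite variation, and a) holds.

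\emph{An error bound.} We have $\EE e^{-\xi^0_s}\leq e^{-(1-1/e)s}$ and $\EE e^{-B_s^k}\leq e^{\alpha_ks}$. Hence $\EE e^{-\xi_s}\leq e^{-s/2}$, and the same holds for all partial sums. In particular $\EE R_t\leq2e^{-t/2}$.

Suppose that $\xi',\eta',R'$ arise by omitting all terms from some parameter on, and that the omitted parameters have sum $\varsigma$. For $\Theta=\xi-\xi'$,
$$\EE|e^{-\Theta_s}-1|\leq2\,\EE|\Theta_s|+\EE e^{-\Theta_s}-1\leq2(\varsigma s+\sqrt{\varsigma s})+e^{\varsigma s}-1 .$$
By independence there is thus an absolute constant $C$ with
\begin{equation}\label{error}
\EE|R_t-R'_t|\leq\int_t^\infty e^{-s/2}\big(\EE|e^{-\Theta_s}-1|+\varsigma\big)ds\leq C\sqrt\varsigma\,e^{-t/4}.
\end{equation}

\emph{Choice of the parameters.} Let $\xi^{k-1},\eta^{k-1},R^{k-1}$ be formed from the terms of index less than $k$. Let $R^{k-1,\delta}_0$ be the exponential functional of $(\xi^{k-1}+\delta N^k,\eta^{k-1})$. By monotone convergence and Fubini's theorem, as $\delta\downarrow0$,
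$$\frac{R_0^{k-1}-R_0^{k-1,\delta}}{\delta}\ \longrightarrow\ \int_{(0,\infty)}N^k_{s-}e^{-\xi_{s-}^{k-1}}d\eta^{k-1}_s=\int_{(0,\infty)}R_t^{k-1}dN^k_t=:Y_k,$$
and $Y_k$ has finite mean. By Lemmas \ref{lem-thin} and \ref{lem-decode}, we can choose $\delta_k$ as small as we wish, and a continuous $\chi_k\geq0$, with
$$\PP\big(|\chi_k(R_0^{k-1,\delta_k})-Y_k|>2^{-k}\big)<2^{-k}.$$
By \eqref{error} and the continuity of $\chi_k$, there is $\varsigma_k>0$ such that
\begin{equation}\label{decoded}
\PP\big(|\chi_k(R_0)-Y_k|>2^{1-k}\big)<2^{1-k}
\end{equation}
whenever the parameters after $\delta_k$ have sum at most $\varsigma_k$. At each stage only finitely many such bounds have been imposed. All of them are met if each new parameter uses at most half of what each earlier bound still allows.

\emph{Recovering the path.} By \eqref{decoded} and the Borel-Cantelli lemma, $\chi_k(R_0)-Y_k\to0$ a.s. For $u>0$, the exponential formula for Poisson processes shows that
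$$e^{-uY_k}-\exp\Big(-\int_0^\infty\big(1-e^{-uR_t^{k-1}}\big)dt\Big),\qquad k\geq1,$$
are bounded martingale differences. Moreover $\EE\int_0^\infty|R^k_t-R_t|dt\to0$ by \eqref{error}. Consequently, in probability,
$$\frac1n\sum_{k=1}^ne^{-u\chi_k(R_0)}\ \longrightarrow\ \exp\Big(-\int_0^\infty\big(1-e^{-uR_t}\big)dt\Big).$$
So the right side is a.s.\ a measurable function of $R_0$, simultaneously for all rational $u>0$. A Laplace exponent determines its L\'evy measure. Hence $R_0$ determines the Lebesgue measure of $\{t:R_t>y\}$ for every $y>0$. Since $(R_t)$ is nonincreasing and right-continuous, $R_0$ determines its whole path.

The jumps of $(R_t)$ occur at the jump times $s$ of the processes $\tilde N^k$, and they have modulus $\alpha_ke^{-\xi_s}$. On a compact time interval $\xi$ is bounded. Since $\alpha_k\leq\alpha_{k-1}/k^2$, for all large $k$ the jump times of $\tilde N^k$ in that interval are exactly the times with $|\Delta R_s|\in[\alpha_k/k,k\alpha_k]$. At those times $\xi_s=\log(\alpha_k/|\Delta R_s|)$. For every $k_0$, the jump times of the $\tilde N^k$ with $k\geq k_0$ are a.s.\ dense. So $\xi$ is determined by right-continuity, and then so is $\eta=-\int e^{\xi_-}dR$. This proves b).

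\emph{Failure of the semimartingale property.} A semimartingale whose whole path is known at time zero has finite variation. Indeed, the signs of its increments along any partition form a bounded simple predictable integrand, and the integrals of such integrands are bounded in probability.

For the driving process $(-\xi,\eta)$ we have $V_t=-e^{\xi_t}R_t$ and $\Delta U=e^{\Delta\xi}-1$. The process $(R_t)$ is positive and monotone, and $\sum_{s\leq t}|\Delta\xi_s|=\infty$ for $t>0$. Thus $U$ and $V$ have infinite variation. By b), their paths are $\mathcal G_0$-measurable, which proves c).

For d), put $\tilde V_s=e^{\xi_s}R_s$. This process is stationary, and
$$\tilde V_s=e^{-(\xi_T-\xi_s)}\tilde V_T+\int_{(s,T]}e^{-(\xi_{u-}-\xi_s)}d\eta_u,\qquad s\leq T .$$
The process $(\xi_T-\xi_{(T-t)-},\eta_T-\eta_{(T-t)-})_{t\leq T}$ has the law of $(\xi,\eta)$ and is independent of $\tilde V_T$. Also, $\xi$ and $\eta$ have no common jumps. Hence $(\tilde V_{(T-t)-})_{t\leq T}$ is a version of the causal stationary GOU process driven by $(\xi,\eta)$. Its reversal $\tilde V$ has infinite variation and is determined by $\tilde V_0=R_0$. This proves d).
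\end{proof}

\begin{remark}\label{rem-point}
The same proof shows that Theorem \ref{thm-main} c) fails for deterministic starting points, even when all jumps are bounded. Omit $\xi^0$, and use $R_t=\int_{(t\wedge1,1]}e^{-\xi_{s-}}d\eta_s$. Then $R_0^{k-1}$ takes only countably many values, so it is thin. The bound \eqref{error} holds with a different constant, and the rest of the argument is unchanged. We obtain a GOU process with $V_0=0$ whose path on $[0,1]$ has infinite variation and is determined by $V_1$. Its reversal is therefore not a semimartingale. On the other hand $\EE\xi_1=\sum_k\delta_k\in(0,\infty)$. So the same equation has a stationary solution \cite{LM}, and the reversal of that solution is a semimartingale by Theorem \ref{thm-main}.
\end{remark}

\end{document}
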